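\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{The rate of convergence of the distance between Teichm\"uller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~32G15, Secondary~30F60}
\keywords{Teichm\"uller distance; Teichm\"uller geodesic; Jenkins-Strebel differential; rate of convergence}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\um}{\underline m}
\newcommand{\om}{\overline m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Amano computed the limit of the Teichm\"uller distance between two Jenkins-Strebel rays.
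We study the next term.
Its scale is $e^{-2t}$, $te^{-2t}$ or $\exp(-\kappa e^{2t})$, depending on how the two quantities in his formula compare, and we identify the coefficients in the first two cases and the exponent $\kappa$ in the third.
When the limit is infinite, we compute the distance up to $o(1)$.
For arbitrary Teichm\"uller rays, we prove that two distinct rays never approach each other faster than $e^{-2t}$.
If the horizontal foliation is minimal, uniquely ergodic or not, we classify the pairs which attain this rate and compute the limit of the rescaled distance.
Without minimality, this limit can fail to exist.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $T(X)$ denotes the Teichm\"uller space of a Riemann surface $X$ of finite type $(g,n)$, where $3g-3+n\geq 1$.
We consider two Teichm\"uller geodesic rays $r$, $r'$, given by unit norm quadratic differentials $q$, $q'$ on marked surfaces $Y$, $Y'$, and we put
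\[
d(t)=d_{T(X)}(r(t),r'(t)).
\]
Masur \cite{Mas75,Mas80}, Ivanov \cite{Iva01} and Lenzhen and Masur \cite{LM10} determined when $d(t)$ is bounded.
After the work of Farb and Masur \cite{FM10} on the moduli space, Amano \cite{Ama14a,Ama14b} found the limit of $d(t)$ for Jenkins-Strebel rays.
Hu, Lyu, Miyachi and Qi \cite{HLMQ25} extended his formula to foliations whose minimal components are uniquely ergodic.
These formulas do not say how fast the limit is approached, and that is the subject of this paper.

Two Jenkins-Strebel rays are \emph{similar} if their cylinders have the same core curves $\gamma_1,\dots,\gamma_k$ up to homotopy.
In this case, let $m_j$, $m'_j$ be the moduli of the cylinders around $\gamma_j$, and set
\[
\um_j=\min\{m_j,m'_j\},\quad \om_j=\max\{m_j,m'_j\},\quad M=\max_j\frac{\om_j}{\um_j},\quad J=\{j\mid \om_j=M\um_j\}.
\]
The rays end at Riemann surfaces with nodes.
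Let $R$, $R'$ be the complements of the nodes, let $h:R\to R'$ be the componentwise Teichm\"uller mapping, and let $K$ be its maximal dilatation.
The main theorem of \cite{Ama14b} says that $d(t)\to\infty$ if the rays are not similar, and that for similar rays
\begin{equation}\label{amano}
\Delta(t):=d(t)-\tfrac12\log\max\{M,K\}\longrightarrow 0 .
\end{equation}

The $j$-th node gives two punctures $p$, $\bar p$ of $R$, which we call its \emph{branches}.
If $K>1$ and $h$ has dilatation $K$ on the component of $p$, we set $w_p=1/(n_p+2)$, where $n_p\geq-1$ is the order at $p$ of the quadratic differential of $h$.
Otherwise we set $w_p=0$.
We write $W_j=w_p+w_{\bar p}$.
Two more quantities, both independent of $t$, are defined in \S\ref{ends}.
The real number $c$ is the value of the extremal problem \eqref{defc} for $M$-quasiconformal mappings $R\to R'$.
When $K=1$, the complex number $2\pi i\tau_j$ is a logarithm of the product of the derivatives of $h$ at the branches of the $j$-th node.

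\begin{thm}\label{main}
For similar Jenkins-Strebel rays, the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $M>K$, then $\Delta(t)=(c+o(1))e^{-2t}$.
\item[(ii)] If $M<K$, then $|\Delta(t)|\leq C\exp(-\kappa e^{2t})$ for a constant $C$, where
\[
\kappa=\min_{j:\,W_j>0}\frac{2\pi(K\um_j-\om_j)}{(K-1)W_j}.
\]
Moreover $\Delta(t)\geq C^{-1}\exp(-\kappa e^{2t})$, except possibly when the minimum is attained at a node with $m_j=m'_j$ and $w_pw_{\bar p}=0$.
\item[(iii)] If $M=K>1$, put $B=\max_{j\in J}(K-1)W_j/(4\pi\om_j)$. Then
\[
\Delta(t)=\begin{cases}\bigl(B(2t-\log t)+O(1)\bigr)e^{-2t}&(B>0),\\ \bigl(\max\{c,0\}+o(1)\bigr)e^{-2t}&(B=0).\end{cases}
\]
\item[(iv)] If $M=K=1$, then $\displaystyle d(t)=\Bigl(\max_j\frac{|\tau_j|}{2m_j}+o(1)\Bigr)e^{-2t}$.
\end{enumerate}
\end{thm}

Next, suppose that the sets of core curves $\mathcal S=\{\gamma_j\}$ and $\mathcal S'=\{\gamma'_l\}$ are different.
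If they do not intersect, let $\alpha$ be the supremum of the numbers $u$ such that $R'$ contains disjoint annuli of moduli $um_j$ around the curves $\gamma_j\in\mathcal S\setminus\mathcal S'$.
We put $\alpha=\infty$ if there are no such curves, and we define $\alpha'$ by exchanging the rays.

\begin{thm}\label{div}
For Jenkins-Strebel rays which are not similar,
\[
d(t)=\begin{cases}2t+\log\|P\|+o(1)&(\text{if $\mathcal S$ and $\mathcal S'$ intersect}),\\
t-\frac12\log\min\{\alpha,\alpha'\}+o(1)&(\text{otherwise}),\end{cases}
\]
where $\|P\|$ is the Euclidean operator norm of the matrix $P=\bigl(\sqrt{m_jm'_l}\,i(\gamma_j,\gamma'_l)\bigr)_{j,l}$.
\end{thm}

Finally, we remove the Jenkins-Strebel hypothesis.
Let $H$, $H'$ be the horizontal measured foliations of $q$, $q'$.
Up to a null set, $Y$ is a finite disjoint union of sets $E_j$, each of which is a horizontal cylinder or an ergodic component of a minimal domain.
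We call $H$ \emph{minimal} if it has one minimal domain and no cylinder.
We say that $q'$ is a \emph{shear} of $q$ with coefficients $\beta_j\in\mathbb R$ if there is a marking-preserving homeomorphism $Y\to Y'$ which, outside a finite set, is given in natural coordinates by
\begin{equation}\label{shear}
(x,y)\mapsto\pm(x+\psi(y),y)+\text{const},
\end{equation}
where $\psi$ is absolutely continuous and $\psi'=\beta_j$ almost everywhere on $E_j$.
Such deformations are called tremors in \cite{CSW}.
If all $\beta_j$ are equal, we obtain the horocycle orbit of $q$.

\begin{thm}\label{all}
\begin{enumerate}
\item[(i)] For any two distinct Teichm\"uller rays,
\[
\liminf_{t\to\infty}e^{2t}d(t)>0.
\]
\item[(ii)] If $H$ is minimal, or if $H=H'$, then
\[
\lim_{t\to\infty}e^{2t}d(t)=\begin{cases}\frac12\max_j|\beta_j|&(\text{if $q'$ is a shear of $q$ with coefficients $\beta_j$}),\\ +\infty&(\text{otherwise}).\end{cases}
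\]
\item[(iii)] Let $(g,n)=(2,1)$, and let $\omega(t)$ be any positive function tending to $0$.
There are two rays, each with one cylinder and one uniquely ergodic minimal domain, such that
\[
d(t)\to0,\qquad\liminf_{t\to\infty}e^{2t}d(t)<\infty,\qquad\limsup_{t\to\infty}\frac{d(t)}{\omega(t)}=\infty .
\]
\end{enumerate}
\end{thm}

By (ii), the exponent in (i) is optimal for every ray $r$.
By (iii), the limit in (ii) does not exist for all pairs, and there is no universal rate in the class treated in \cite{HLMQ25}.

\begin{cor}\label{cor}
Suppose that $H$ is minimal and ergodic.
Then $d(t)=O(e^{-2t})$ if and only if $q'$ is on the horocycle orbit of $q$.
In that case, the two rays lie in one Teichm\"uller disk.
\end{cor}

\begin{rem}
In the exceptional case of Theorem \ref{main}(ii), we prove only the upper bound for $|\Delta(t)|$.
When one starting point is shifted along its geodesic, this case occurs for at most $k$ values of the shift.
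The coefficient $c$ can be zero, as it is when $r'$ is a shift of $r$.
\end{rem}

\begin{rem}
Theorem \ref{all}(i) is in the spirit of the boundary Schwarz lemma of Burns and Krantz \cite{BK94}.
For convergence estimates in the opposite direction, under recurrence assumptions, see for instance \cite{ER26}.
The first case of Theorem \ref{div} is a short consequence of Walsh's formula \cite{Wal19}, and we include it for completeness.
It evaluates the Gromov product studied by Miyachi \cite{Miy14}, and a matrix of this kind is used by Lou, Su and Tan \cite{LST22}.
The second case sharpens the estimate $t+O(1)$ given by Minsky's product regions theorem \cite{Min96}.
A limit formula for all rays, without the term $K$, is stated in \cite{LQ25}.
It disagrees with \eqref{amano} when $K>M$, and we do not use it.
\end{rem}

\section{Preliminaries}
We write $s=e^{2t}$.
The letter $C$ denotes positive constants which may depend on the rays, but not on $t$ or on the parameter $\eta$ used below.

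\subsection{Quasiconformal mappings}
Let $f$ be a quasiconformal mapping between surfaces of finite type, with Beltrami coefficient $\mu_f$ and maximal dilatation $K(f)$.
Let $K_0$ and $k_0|\varphi_0|/\varphi_0$, where $\|\varphi_0\|=1$, be the dilatation and the Beltrami coefficient of the Teichm\"uller mapping homotopic to $f$.
The Reich-Strebel inequalities \cite[Chapter 6]{Gar87} state that
\begin{equation}\label{RS}
\frac1{K_0}\leq\iint\frac{\bigl|1-\mu_f\varphi/|\varphi|\bigr|^2}{1-|\mu_f|^2}|\varphi|,\qquad
K_0\leq\iint\frac{\bigl|1+\mu_f\varphi_0/|\varphi_0|\bigr|^2}{1-|\mu_f|^2}|\varphi_0|,
\end{equation}
where $\varphi$ is any holomorphic quadratic differential of unit norm.
If $|\nu|\leq k_1=(K_1-1)/(K_1+1)$, then $|\nu-k_1|^2\leq2(k_1-\re\nu)$, and hence
\[
\frac{|1+\nu|^2}{1-|\nu|^2}\leq\frac{(1+k_1)^2-2(k_1-\re\nu)}{1-k_1^2}\leq K_1-|\nu-k_1|^2 .
\]
Therefore, if $|\mu_f|\leq k_1$ outside a set $E$, we have
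\begin{equation}\label{stab}
\iint\Bigl|\mu_f-k_1\frac{|\varphi_0|}{\varphi_0}\Bigr|^2|\varphi_0|\leq K_1-K_0+(K(f)+4)\iint_E|\varphi_0| .
\end{equation}

\subsection{Cylinders}
We use the coordinate $\zeta=x+iy$ on $\mathcal C=\mathbb C/\mathbb Z$.
Let $\Theta$ be a conformal embedding of $\{y>y_0\}$ into $\mathcal C$ which preserves the upper end.
By Koebe's distortion theorem, there is a constant $b$ such that $\Theta(\zeta)-\zeta-b$ and its derivative are $O(e^{-2\pi(y-y_0)})$ for $y\geq y_0+1$, uniformly in $\Theta$.
Suppose that both are bounded by a small $\eps$ on $\{\lambda-1\leq y\leq\lambda\}$.
Interpolating linearly on this band, we obtain a $(1+O(\eps))$-quasiconformal embedding which equals $\Theta$ below the band and $\zeta+b$ above it.
We call this \emph{cutting off $\Theta$ at $\lambda$}.
The same can be done at a lower end.

The real linear mapping which fixes $1$ and sends $ia$ to $\theta+ia'$, where $a,a'>0$, has dilatation $D$ given by
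\begin{equation}\label{affine}
D+\frac1D=\frac{a^2+a'^2+\theta^2}{aa'} .
\end{equation}
Equivalently, $\log D$ is the distance between $ia$ and $\theta+ia'$ in the hyperbolic metric of curvature $-1$.

Let $f$ be quasiconformal on $Z=\{y_0<y<y_0+\ell\}$, with pointwise dilatation $D_f$, and put $I=\iint_Z(D_f-1)\,dxdy$.
The length-area method, applied to the vertical segments and to the horizontal circles, gives $\ell^2/(\ell+I)\leq\operatorname{mod}f(Z)\leq\ell+I$.
Thus we have the estimate familiar from the Teichm\"uller-Wittich theorem,
\begin{equation}\label{TW}
|\operatorname{mod}f(Z)-\ell|\leq I .
\end{equation}

\subsection{Teichm\"uller geodesic rays}
The point $r(t)$ is represented by the image $Y_t$ of the mapping $g_t:x+iy\mapsto e^{-t}x+ie^ty$, written in natural coordinates of $q$.
The surface $Y_t$ carries a unit norm differential $q_t$.
Objects attached to $r'$ have a prime.
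We denote by $f_t:Y_t\to Y'_t$ the marking-preserving Teichm\"uller mapping, and put $K_t=K(f_t)=e^{2d(t)}$.

Let $V$ be the vertical foliation of $q$, and let $H_j$ be the part of $H$ carried by $E_j$.
The area of $E_j$ is $a_j=i(H_j,V)$.
We put $\hat H_j=H_j/\sqrt{a_j}$, which equals $\sqrt{m_j}\,\gamma_j$ for a cylinder.
The formulas of Kerckhoff \cite{Ker80} and of Gardiner and Masur \cite{GM91} are
\begin{equation}\label{Ker}
K_t=\sup_{\mathcal F}\frac{\Ext_{Y'_t}(\mathcal F)}{\Ext_{Y_t}(\mathcal F)},\qquad
\Ext_{Y_t}(\mathcal F)=\sup_{\mathcal G}\frac{i(\mathcal F,\mathcal G)^2}{\Ext_{Y_t}(\mathcal G)},
\end{equation}
where $\mathcal F$, $\mathcal G$ are non-zero measured foliations and $\Ext$ is the extremal length.
We also need Walsh's results on extremal length, modular equivalence and the detour cost, in the following form.

\begin{prop}[\cite{Wal19}]\label{walsh}
Put $\mathcal E_q(\mathcal F)=\sum_ji(\hat H_j,\mathcal F)^2$.
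\begin{enumerate}
\item[(a)] $s^{-1}\Ext_{Y_t}(\mathcal F)$ is non-increasing in $t$ and tends to $\mathcal E_q(\mathcal F)$.
\item[(b)] If $\mathcal E_q=\mathcal E_{q'}$, then $\hat H_j=\hat H'_j$ for all $j$, after renumbering.
\item[(c)] For $\lambda_j>0$, the supremum of $\sum_j\lambda_j\,i(\hat H_j,\mathcal F)^2$ over $\{\mathcal E_q(\mathcal F)=1\}$ is $\max_j\lambda_j$.
\end{enumerate}
\end{prop}

\subsection{The end points of Jenkins-Strebel rays}\label{ends}
The surface $R$ consists of the critical graph of $q$ and one half-infinite cylinder $U_p=\{y_p>0\}$ for each branch $p$, with a coordinate $\zeta_p=x_p+iy_p\in\mathcal C$; see \cite[\S2.5]{Ama14b}.
We call $y_p$ the \emph{depth} and write $U_p(\lambda)=\{y_p>\lambda\}$.
Whenever $p$ and $j$ occur together, $p$ is a branch of the $j$-th node.
The surface $Y_t$ consists of the same graph and the cylinders $A_j(t)=\{0<y_p<m_js\}$.
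We choose the origins of the $x_p$ so that
\[
\zeta_p+\zeta_{\bar p}=im_js\quad\text{on }A_j(t)\text{ for all }t.
\]
These coordinates define a holomorphic immersion $\pi_t:R\setminus\bigcup_p\overline{U_p(m_js)}\to Y_t$.

Now let $r$, $r'$ be similar.
A quasiconformal mapping $R\to R'$ is \emph{admissible} if it is homotopic to $h$.
Near a branch, we always write it in the coordinates $\zeta_p$, $\zeta'_p$.
The admissible mappings $f$ with a given bound on $K(f)$ form a compact family.
By this and the distortion theorem for circles, there is a depth $y_0$ such that $f(U_p(y_0))\subset U'_p$ and $\im f$ has bounded oscillation on each horizontal circle of depth $\geq y_0$, uniformly in the family.
In particular,
\begin{equation}\label{depth}
\operatorname{mod}f(\{y_0<y_p<y\})=\im f(x+iy)+O(1).
\end{equation}

An admissible mapping $G$ is \emph{straight with depths $\lambda_p$} if $G(\zeta)=\zeta+b_p$ on each $U_p(\lambda_p)$.
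We put $\lambda'_p=\lambda_p+\im b_p$.
As in \cite{Ama14a,Ama14b}, such a mapping can be transplanted to $Y_t$.
Choose representatives $\tau_j(G)\in\mathbb C$ of $b_p+b_{\bar p}\in\mathcal C$, and assume that the numbers
\begin{equation}\label{two}
i(m_js-\lambda_p-\lambda_{\bar p})\quad\text{and}\quad i(m'_js-\lambda_p-\lambda_{\bar p})-\tau_j(G)
\end{equation}
are in the upper half plane.
We use $G$ outside the \emph{middle cylinders} $\{\lambda_p<y_p<m_js-\lambda_{\bar p}\}$.
On the $j$-th middle cylinder, we extend it by the affine mapping whose linear part fixes $1$ and sends the first number in \eqref{two} to the second.

The resulting homeomorphism $Y_t\to Y'_t$ preserves the markings up to Dehn twists about the $\gamma_j$.
Hence there is exactly one choice of the $\tau_j(G)$ for which it preserves the markings, and we make this choice.
Homotopy classes are constant in continuous families, so $\tau_j(G)$ is independent of $t$ and varies continuously with $G$.
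If $D_j$ is the dilatation of the $j$-th affine mapping, then
\begin{equation}\label{glue}
K_t\leq\max\{K(G),D_1,\dots,D_k\}.
\end{equation}
When $K=1$, we define $\tau_j=\tau_j(G)$, where $G$ is obtained by cutting off the conformal mapping $h$ at any large depth.

It remains to define $c$.
Assume that $M\geq K$ and $M>1$, and let $f$ be admissible with $K(f)\leq M$.
For large $y$, let $e^{-2\pi\varrho_p(f,y)}$ be the conformal radius at $0$ of the domain $f(U_p(y))\cup\{0\}$, in the coordinate $e^{2\pi i\zeta'_p}$.
By superadditivity of the modulus,
\begin{equation}\label{super}
\varrho_p(f,y_2)-\varrho_p(f,y_1)\geq\operatorname{mod}f(\{y_1<y_p<y_2\})\geq(y_2-y_1)/M .
\end{equation}
For $j\in J$ with $m_j>m'_j$, we can therefore define
\[
\sigma_p(f)=\lim_{y\to\infty}\bigl(\varrho_p(f,y)-y/M\bigr)\in(-\infty,+\infty].
\]
For $j\in J$ with $m_j<m'_j$, we use $f^{-1}$ in place of $f$.
We set
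\begin{equation}\label{defc}
c=\inf_f\,\max_{j\in J}\frac{\sigma_p(f)+\sigma_{\bar p}(f)}{2\um_j},
\end{equation}
where $f$ ranges over the admissible $M$-quasiconformal mappings.
Since $\sigma_p(f)\geq-y_0/M$, we have $c>-\infty$.
We shall see that $c<\infty$ in the cases where it appears in Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}
We begin with two lemmas for the upper estimates.
The first is a quantitative form of a lemma of Farb and Masur \cite{FM10}; see also \cite[Lemma 3.1]{Ama14b}.

\begin{lemma}\label{straight}
On each component $R_0$ of $R$, there are straight mappings whose dilatations are arbitrarily close to $K(h|_{R_0})$.
If $K>1$, then for small $\eta>0$ there is a straight mapping $G_\eta$ of $R$ such that
\[
K(G_\eta)\leq K+\eta,\qquad\lambda_p=\frac{w_p}{2\pi}\log\frac1\eta+O(1),\qquad\tau_j(G_\eta)=O(1).
\]
\end{lemma}

\begin{proof}
If $h|_{R_0}$ is conformal, we cut it off at a large depth.
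Otherwise, let $p$ be a branch on $R_0$.
Choose local coordinates in which the initial and terminal differentials of $h$ are $z^{N-2}dz^2$, where $N\geq1$, and put $z=e^{2\pi i\xi}$.
In these coordinates, $h$ is the restriction of a homeomorphism $h_0$ of $\mathcal C$ which commutes with the translation by $1/N$ and with all imaginary translations.

Let $Q$ be the quasiconformal homeomorphism of $\mathcal C$ which is conformal below the curve $h_0(\{\im\xi=0\})$, makes $Q\circ h_0$ conformal on $\{\im\xi>0\}$, and satisfies $Q(\xi)-\xi\to0$ at the lower end.
By uniqueness, $Q$ commutes with the translation by $1/N$.
Hence $Q(\xi)-\xi=O(e^{2\pi N\im\xi})$ at the lower end.

For large $\lambda$, put $Q_\lambda(\xi)=Q(\xi-i\lambda)+i\lambda$.
Cut off $Q_\lambda$ so that it is the identity below a fixed depth, and postcompose $h$ with the result.
This multiplies the maximal dilatation by at most $1+O(e^{-2\pi N\lambda})$.
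The new mapping is conformal beyond the depth $\lambda+O(1)$, where it has the form $\zeta+b_p+O(e^{-2\pi(y-\lambda)})$ with $b_p$ independent of $\lambda$.
We cut it off at the depth $\lambda+C$.
If $C$ is large, the dilatation on this last band is less than $K(h|_{R_0})$.
Letting $\lambda\to\infty$ proves the first assertion.

For the second, fix a straight mapping of dilatation less than $K$ on each component with $K(h|_{R_0})<K$.
At the other branches $N=1/w_p$, and we choose $\lambda$ so that $e^{-2\pi N\lambda}$ is a small fixed multiple of $\eta$.
The family $G_\eta$ is continuous and the $b_p$ are constant, so the $\tau_j(G_\eta)$ are constant.
\end{proof}

\begin{lemma}\label{approx}
Let $f$ be an admissible $M$-quasiconformal mapping for which all $\sigma_p(f)$ are finite.
Let $R_0$ be a component with $K(h|_{R_0})<M$, and let $\eps>0$.
There is a straight mapping $G$ of $R_0$ with $K(G)<M$ such that, for each branch $p$ on $R_0$ with $j\in J$,
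\[
\lambda'_p-\lambda_p/M\leq\sigma_p(f)+\eps\ \ (m_j>m'_j),\qquad
\lambda_p-\lambda'_p/M\leq\sigma_p(f)+\eps\ \ (m_j<m'_j).
\]
\end{lemma}

\begin{proof}
First, we decrease the dilatation.
Let $\mu$ be the Beltrami coefficient of $f^{-1}$ on $R'_0=f(R_0)$, and let $k_M=(M-1)/(M+1)$.
The mapping $f^{-1}|_{R'_0}$ is not a Teichm\"uller mapping of dilatation $M$, and the space of integrable holomorphic quadratic differentials has finite dimension.
Hence $k_*:=\sup_{\|\varphi\|\leq1}|\iint\mu\varphi|<k_M$.

For small $\delta>0$, let $v$ be a mapping of $R'_0$ with Beltrami coefficient $\delta\mu$.
The logarithm of the pointwise dilatation of $v\circ f$ is
\[
2\artanh|\mu|-2\artanh(\delta|\mu|)\leq\log M-2\delta k_M .
\]
By \eqref{RS}, the Teichm\"uller mapping $v_0$ homotopic to $v$ satisfies $\log K(v_0)\leq2\delta k_*+O(\delta^2)$.
For a large integer $\nu$, take $\delta=\nu^{-2}$ and $u_\nu=v_0^{-1}\circ v$.
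Then $u_\nu$ is a self-mapping of $R'_0$ homotopic to the identity, and for a fixed $\theta>0$,
\[
K(u_\nu)=1+O(\nu^{-2}),\qquad K(u_\nu\circ f)\leq M_\nu:=M-\theta\nu^{-2}.
\]

Next, let $p$ be a branch with $j\in J$ and $m_j>m'_j$.
Put $L(x+iy)=x+iy/M$ and
\[
F_\nu(\zeta)=u_\nu\circ f(\zeta+i\nu)-i\nu/M .
\]
We claim that $\{F_\nu\}$ is precompact and that each limit is $L+b$ with $\im b=\sigma_p(f)$.

Consider these mappings without the factor $u_\nu$.
They are precompact because $\sigma_p(f)$ is finite.
Each limit $F$ is an $M$-quasiconformal homeomorphism of $\mathcal C$ with $\varrho(F,y)=y/M+\sigma_p(f)$ for all $y$.
Thus equality holds throughout \eqref{super} for $F$.
By the case of equality in Gr\"otzsch's theorem, $F\circ L^{-1}$ is conformal, so $F$ has the asserted form.
Now $u_\nu$ tends to the identity, and its recentered limits at depths tending to infinity are translations.
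It changes the modulus of $\{y_0<y<y_1\}$ by $O(1/\nu)$ when $y_1\leq2\nu$.
Hence its recentered limits at such depths $y_1$ are real translations, and the claim follows.

Put $L_\nu(x+iy)=x+iy/M_\nu$.
Let $Q_\nu$ be the quasiconformal homeomorphism of $\mathcal C$ which is conformal below $F_\nu(\{y=0\})$, makes
\[
\Theta_\nu=Q_\nu\circ F_\nu\circ L_\nu^{-1}
\]
conformal on $\{y>0\}$, and satisfies $Q_\nu(\zeta)-\zeta\to0$ at the lower end.
The $Q_\nu$ are $M^2$-quasiconformal.
By the claim, each limit of $Q_\nu$ is conformal outside a circle, and so it is the identity.
Consequently $\Theta_\nu(\zeta)=\zeta+b_\nu+O(e^{-2\pi y})$ with $\im b_\nu\to\sigma_p(f)$.

We replace $F_\nu$ by the $M_\nu$-quasiconformal mapping $Q_\nu\circ F_\nu$, cutting off $Q_\nu$ at $-\nu/(2M)$ and $\Theta_\nu$ at $\nu$.
Both operations change the dilatation by an amount exponentially small in $\nu$, so it remains less than $M$.
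On the circle of original depth $\lambda_p=3M\nu$ the new mapping is a translation, and we continue it by this translation.
Then
\[
\lambda'_p-\frac{\lambda_p}M=\im b_\nu+(\lambda_p-\nu)\Bigl(\frac1{M_\nu}-\frac1M\Bigr)\longrightarrow\sigma_p(f).
\]

If $j\in J$ and $m_j<m'_j$, we apply this construction to $(u_\nu\circ f)^{-1}$.
If $j\notin J$, we recenter the target at $u_\nu\circ f(i\nu)$, whose depth is at least $\nu/M-O(1)$, and use the identity in place of $L_\nu$.
No information about $b_\nu$ is needed in this case.
All these changes take place in disjoint punctured disks, so they preserve the homotopy class.
\end{proof}

For the lower estimates, we pass from $Y_t$ to $R$.

\begin{lemma}\label{lift}
There is a constant $C_0$ with the following properties for large $t$.
The mapping $f_t$ sends $\{C_0\leq y_p\leq m_js-C_0\}$ into $A'_j(t)$.
There are admissible mappings $\hat f_t$, of uniformly bounded dilatation, such that $\pi'_t\circ\hat f_t=f_t\circ\pi_t$ outside $\bigcup_pU_p(m_js-C_0)$.
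\end{lemma}

\begin{proof}
By \eqref{amano}, $K_t$ is bounded.
Scale the flat metric on $Y'_t$ so that horizontal lengths do not depend on $t$.
Let $N_a\subset Y'_t$ consist of the critical graph and the points of depth at most $a$.
The area of $N_2$ is constant.
A curve homotopic to $\gamma_j$ which meets $N_1$ either stays in $N_2$ or crosses a component of $N_2\setminus N_1$.
In both cases, its length inside $N_2$ has a positive lower bound.
Hence the family of these curves has bounded modulus.
It follows that every annulus around $\gamma_j$ of sufficiently large modulus contains a core curve lying in $A'_j(t)$.

We apply this to the images of the two end parts of $A_j(t)$ of a large fixed modulus $C$.
The annulus between the two resulting curves lies in $A'_j(t)$ and contains $f_t(\{C\leq y_p\leq m_js-C\})$.
Since $f_t$ preserves the markings, it preserves the two sides of $\gamma_j$.
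Thus it lifts to an embedding of $R\setminus\bigcup_pU_p(m_js-C)$ into $R'$, and the complement of the image consists of one punctured disk in each $U'_p$.

A quasiconformal mapping of a plane domain can be extended from a compact subset to the sphere, with a bound for the dilatation depending only on the original dilatation, the domain and the subset \cite[Theorem II.8.1]{LV73}.
Use this, in disk coordinates, for the middle third of $\{m_js-C-3<y_p<m_js-C\}$.
The preimage of the puncture then lies in the disk bounded by the circle of depth $m_js-C-1$.
We move it to the center by a uniformly quasiconformal mapping supported in the disk bounded by the circle of depth $m_js-C-2$.
This gives $\hat f_t$, with $C_0=C+3$.
It is admissible because it induces the same outer isomorphisms of fundamental groups as $h$.
\end{proof}

When $K>1$, we put
\begin{gather*}
\Lambda_j=\frac{W_j}{2\pi}\log\frac1\eta,\qquad \eta_t=\max_{p:\,w_p>0}\exp(-2\pi\um_js/w_p),\\
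\Phi_j(t,\eta)=(K+\eta)(\um_js-\Lambda_j)-(\om_js-\Lambda_j).
\end{gather*}

\begin{prop}\label{key}
Let $K>1$.
There is a constant $C_1$ such that, for all large $t$ and all small $\eta>0$, the following hold.
\begin{enumerate}
\item[(a)] If $\min_j\Phi_j(t,\eta)\geq C_1$, then $K_t\leq K+\eta$.
\item[(b)] If $K_t\leq K+\eta$ and $\eta\geq\eta_t$, then $\min_j\Phi_j(t,\eta)\geq-C_1$.
\item[(c)] $K_t\geq K-C_1\eta_t$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), we use $G_\eta$ in \eqref{glue}.
Since $(K+\eta-1)(\um_js-\Lambda_j)\geq\Phi_j$, both numbers in \eqref{two} have large imaginary parts when $C_1$ is large.
By the triangle inequality in the hyperbolic plane,
\[
D_j\leq\frac{\om_js-\Lambda_j+C}{\um_js-\Lambda_j-C}.
\]
This is at most $K+\eta$ if $C_1\geq(K+2)C$.

Let $R_0$ be a component on which $h$ has dilatation $K$, and let $\varphi$ be the unit norm differential of $h|_{R_0}$.
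At a branch $p$ on $R_0$,
\begin{equation}\label{phi}
\varphi=c_p\,e^{2\pi i\zeta_p/w_p}\bigl(1+O(e^{-2\pi y_p})\bigr)d\zeta_p^2,\qquad c_p\neq0 .
\end{equation}
Hence $E=R_0\cap\bigcup_pU_p(m_js-C_0)$ has $|\varphi|$-area $O(\eta_t)$.
Applying \eqref{stab} to $\hat f_t$ with $K_1=K_t$, we obtain (c).

Under the assumptions of (b), we take $K_1=K+\eta$ instead, and obtain
\[
\iint_{R_0}|\mu_{\hat f_t}-\mu_h|^2|\varphi|\leq C\eta .
\]
Put $\ell_p=\frac{w_p}{2\pi}\log\frac1\eta$.
Then $\ell_p+\ell_{\bar p}=\Lambda_j$, and $\ell_p\leq\um_js$ because $\eta\geq\eta_t$.
Fix a large $y_0$.
If $w_p>0$, then \eqref{phi} and the Cauchy-Schwarz inequality give, for every real $T$,
\begin{equation}\label{L1}
\iint_{y_0<y_p<\ell_p-T}|\mu_{\hat f_t}-\mu_h|\,dxdy\leq Ce^{-\pi T/w_p}.
\end{equation}
The model $h_0$ in Lemma \ref{straight} shows that $h$ changes depths by $O(1)$ and has bounded Jacobian in the cylinder coordinates.
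Therefore \eqref{L1} bounds the integral $I$ in \eqref{TW} for the mapping $\hat f_t\circ h^{-1}$, down to the depth $\ell_p+O(1)$.
By \eqref{depth}, there is a fixed $y_1\geq C_0$ such that
\begin{equation}\label{nodrift}
\im\hat f_t(x+iy)=y+O(1)\qquad(y_1\leq y\leq\ell_p).
\end{equation}

We claim that $\Lambda_j\leq m_js+C$.
This is clear if $w_pw_{\bar p}=0$.
Otherwise, suppose that $\Lambda_j\geq m_js+2T+1$ with $T$ large.
Then $A_j(t)$ contains a subcylinder of height $1$ on which
\[
T\leq y_p\leq\ell_p-T,\qquad T\leq y_{\bar p}\leq\ell_{\bar p}-T.
\]
We apply \eqref{phi} and \eqref{L1} to this subcylinder from both sides.
Since $x_{\bar p}=-x_p$, they show that $\mu_{f_t}$ is within $O(e^{-\pi T})$ in $L^1$ of each of the functions
\[
k_0e^{i\theta}e^{-2\pi ix_p/w_p}\quad\text{and}\quad k_0e^{i\theta'}e^{2\pi ix_p/w_{\bar p}},
\]
where $k_0=(K-1)/(K+1)$ and $\theta,\theta'$ are real.
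Their $L^1$-distance is $4k_0/\pi$.
Hence $T$ is bounded, and the claim follows.

Set $y_p^*=\ell_p-C'$ if $w_p>0$, and $y^*_p=y_1$ otherwise.
By the claim, if the constant $C'$ is large, then $\{y_p^*<y_p<m_js-y^*_{\bar p}\}$ is a non-empty subcylinder of $\{C_0\leq y_p\leq m_js-C_0\}$.
Its modulus is $m_js-\Lambda_j+O(1)$.
By \eqref{nodrift} and \eqref{depth}, its image under $f_t$ has modulus $m'_js-\Lambda_j+O(1)$.
Each of these moduli is at most $K+\eta$ times the other, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) To see that $c<\infty$, take a straight mapping of dilatation less than $M$.
Beyond its depths at the nodes in $J$, replace the translations by vertical stretches with the factor $m'_j/m_j$.
For the resulting mapping, all $\sigma_p$ are finite.

For the upper estimate, take any $f$ in \eqref{defc} with finite $\sigma_p(f)$, and apply Lemma \ref{approx} on every component.
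In \eqref{glue}, $K(G)<M$, and $D_j\to\om_j/\um_j<M$ for $j\notin J$.
Let $j\in J$, say $m_j=Mm'_j$.
Since $M>1$, formula \eqref{affine} gives
\[
\log D_j=\log\frac{m_js-\lambda_p-\lambda_{\bar p}}{m'_js-\lambda'_p-\lambda'_{\bar p}}+O(s^{-2})
\leq\log M+\frac{\sigma_p(f)+\sigma_{\bar p}(f)+2\eps}{\um_js}+O(s^{-2}).
\]
The case $m'_j=Mm_j$ is symmetric.
Thus $\limsup s\Delta(t)\leq c$.

For the lower estimate, choose a sequence of times which realizes $\liminf s\Delta(t)$ and along which $\hat f_t$ converges to a mapping $f$.
Then $f$ is admissible and $M$-quasiconformal.
Let $j\in J$ with $m_j=Mm'_j$, and fix a large $y$.
Map $\hat f_t(U_p(y))$ and $\hat f_t(U_{\bar p}(y))$ conformally onto standard half-cylinders, and cut off both mappings at the depth $m'_js/3$.
The dilatation so produced is $1+o(1/s)$.
Hence
\[
\operatorname{mod}f_t(\{y<y_p<m_js-y\})=m'_js-\varrho_p(f,y)-\varrho_{\bar p}(f,y)+o(1).
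\]
The left side is at least $(m_js-2y)/K_t$, and $1-M/K_t\leq2\Delta(t)$.
Therefore
\[
2m'_js\Delta(t)\geq\varrho_p(f,y)+\varrho_{\bar p}(f,y)-2y/M+o(1).
\]
We let $t\to\infty$ and then $y\to\infty$.
If $m'_j=Mm_j$, we use the inverse mappings.
We conclude that $\liminf s\Delta(t)\geq c$.

(ii) Let $\kappa_j$ be the $j$-th term in the definition of $\kappa$, and take $\eta=ue^{-\kappa s}$ with a constant $u>0$.
If $W_j=0$, then $\Phi_j\to+\infty$.
Otherwise,
\[
\Phi_j=\frac{(K-1)W_j}{2\pi}\bigl((\kappa_j-\kappa)s+\log u\bigr)+o(1).
\]
For large $u$, Proposition \ref{key}(a) gives $K_t\leq K+ue^{-\kappa s}$.
If $w_p>0$, then
\[
2\pi\um_j/w_p\geq\kappa_j\geq\kappa,
\]
and the first inequality is strict unless $m_j=m'_j$ and $w_{\bar p}=0$.
Thus $\eta_t\leq e^{-\kappa s}$, and (c) completes the bound for $|\Delta(t)|$.
Outside the exceptional case, we have $\eta_t=o(e^{-\kappa s})$.
Then (b), with a small $u$, gives $K_t>K+ue^{-\kappa s}$.

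(iii) Suppose that $B>0$.
For a real constant $u$, take
\[
\eta=\bigl(2KB(\log s-\log\log s)+u\bigr)/s .
\]
Then $\eta\geq\eta_t$ for large $t$, and $\Phi_j\to+\infty$ for $j\notin J$.
Since $\om_j=K\um_j$ for $j\in J$,
\[
\min_{j\in J}\frac{\Phi_j}{\um_j}=\eta s-2KB\log\frac1\eta+o(1)=u+2KB\log(2KB)+o(1).
\]
We use (a) with $u$ large and (b) with $-u$ large, and obtain
\[
K_t-K=\bigl(2KB(\log s-\log\log s)+O(1)\bigr)/s.
\]
As $\Delta(t)=\frac12\log(K_t/K)$, this is the assertion.

Suppose that $B=0$.
Then no branch of a node in $J$ lies on a component where $h$ has dilatation $K$.
On those components, we use $h$ in the proof that $c<\infty$, and $G_\eta$ with $\eta=s^{-2}$ in the upper estimate.
On the other components, we proceed as in (i).
The depths at the nodes outside $J$ are $O(\log s)$, so their $D_j$ still tend to limits less than $M$.
Hence $\limsup s\Delta(t)\leq\max\{c,0\}$.
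The lower estimate in (i) is unchanged, and (c) gives $\liminf s\Delta(t)\geq0$.

(iv) Cut off $h$ at the depth $\log s$.
Then $K(G)=1+o(1/s)$, and $\log D_j=|\tau_j|/(m_js)+o(1/s)$ by \eqref{affine}.
This is the upper estimate.

Every limit of $\hat f_t$ is conformal and admissible, so $\hat f_t\to h$.
Given a small $\eps>0$, cut off $h$ at a large fixed depth $\lambda$.
For large $t$, the transplanted mapping is close to $f_t$ outside the middle cylinders, and it is within $\eps$ of $f_t$ on their boundaries.
The two mappings are homotopic, so they do not differ by a twist in any middle cylinder.
Thus their lifts to the strip covering such a cylinder can be chosen within $\eps$ of each other on both boundary lines.

Put $\ell=m_js-2\lambda$ and fix $0<\theta<\pi$.
The $j$-th middle cylinder is foliated by segments with displacement $\mathbf v=\ell e^{i\theta}/\sin\theta$.
Their images have length at least $|\mathbf v-\tau_j|-2\eps$, and the image of the cylinder has area at most $\ell-\im\tau_j+2\eps$.
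The length-area inequality gives
\begin{align*}
K_t&\geq\frac{(|\mathbf v-\tau_j|-2\eps)^2}{|\mathbf v|^2}\cdot\frac{\ell}{\ell-\im\tau_j+2\eps}\\
&\geq1+\frac{\im\tau_j\cos2\theta-\re\tau_j\sin2\theta-6\eps}{\ell}+O(\ell^{-2}).
\end{align*}
Let $t\to\infty$, let $\eps\to0$, and take the supremum over $\theta$.
We obtain $\liminf s\,d(t)\geq|\tau_j|/(2m_j)$.
\end{proof}

\section{Proof of Theorem \ref{div}}
\subsection{Intersecting core curves}
We show, for any two Teichm\"uller rays, that $K_t/s^2\to\|P\|^2$, where $P=(i(\hat H_j,\hat H'_l))_{j,l}$.

The functions $s^{-2}\Ext_{Y'_t}/\Ext_{Y_t}$ are continuous on the compact space of projective measured foliations, and they are non-increasing in $t$.
For the upper estimate, it is therefore enough to bound their pointwise limit.
Given $\mathcal F$, put $x_l=i(\hat H'_l,\mathcal F)$.
By Proposition \ref{walsh}(a), $s^{-1}\Ext_{Y'_t}(\mathcal F)\to|x|^2$.
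If $x=0$, the pointwise limit is $0$.
Otherwise, we use $\mathcal G=\sum_lx_l\hat H'_l$ in \eqref{Ker} and obtain
\[
\lim_{t\to\infty}s\Ext_{Y_t}(\mathcal F)\geq|x|^4/|Px|^2 .
\]
Hence the pointwise limit is at most $\|P\|^2$.

For the lower estimate, let $\mathcal F=\sum_jx_j\hat H_j$ with $x_j\geq0$.
We have $i(\mathcal F,\mathcal G)^2\leq|x|^2\mathcal E_q(\mathcal G)$ for all $\mathcal G$.
By \eqref{Ker} and Proposition \ref{walsh}(a), $\Ext_{Y_t}(\mathcal F)\leq|x|^2/s$ and $\Ext_{Y'_t}(\mathcal F)\geq s|P^Tx|^2$.
Since $P$ has non-negative entries, $K_t\geq s^2\|P\|^2$.

\subsection{Disjoint core curves}
We must show that $s/K_t\to\min\{\alpha,\alpha'\}$.
This number is positive and finite, because the curves which define $\alpha$ and $\alpha'$ are essential and non-peripheral in $R'$ and $R$, respectively.

Let $0<u<\min\{\alpha,\alpha'\}$.
Choose disjoint compact annuli in $R'$, with analytic boundaries and moduli $um_j$, around the curves of $\mathcal S\setminus\mathcal S'$.
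Choose such annuli of moduli $um'_l$ in $R$ around the curves of $\mathcal S'\setminus\mathcal S$.
They do not reach some fixed depth $\lambda$.
Add to them the parts of the $A_j(t)$ and $A'_l(t)$ which have depth at least $\lambda$ from both sides.
Each of $Y_t$, $Y'_t$ now has disjoint cylinders around all curves of $\mathcal S\cup\mathcal S'$, and their complement does not depend on $t$.

Fix a diffeomorphism between these complements which respects the markings and is a translation on each boundary circle.
Extend it affinely over the cylinders.
The twists required by the markings do not depend on $t$.
By \eqref{affine}, the dilatation is bounded on the cylinders around $\mathcal S\cap\mathcal S'$, and is $(1+o(1))s/u$ on the others.
Thus $\liminf s/K_t\geq u$.

Conversely, suppose that $s/K_t\geq u>0$ along a sequence of times tending to infinity.
For $\gamma_j\in\mathcal S\setminus\mathcal S'$, the annuli $f_t(A_j(t))$ are disjoint and have moduli at least $um_j$.
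A curve homotopic to $\gamma_j$ which meets the central circle of some $A'_l(t)$ must cross half of $A'_l(t)$.
So the family of such curves has modulus $O(1/s)$.
For any small $\eps>0$ and large $t$, each end part of $f_t(A_j(t))$ of modulus $\eps$ therefore contains a core curve which misses all central circles.
The annulus between these two curves also misses them, since $\gamma_j\notin\mathcal S'$, and its modulus is at least $um_j-2\eps$.
The complement of the central circles embeds conformally in $R'$, so $u\leq\alpha$.
By symmetry, $u\leq\alpha'$.
\qed

\section{Proof of Theorem \ref{all}}
Let $u:Y\to Y'$ be a marking-preserving quasiconformal mapping which is smooth outside a finite set.
For an arc $I$ in $Y$, let $[I]$ be the infimum of $\int|dx'|$ over the arcs homotopic to $u(I)$ with fixed end points.
Fix $\ell>0$.
For almost every $z\in Y$, there is a horizontal segment $I_z$ of length $\ell$ centered at $z$, and we put $v(z)=[I_z]/\ell$.
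Then $v(z)$ is at most the mean of $|\partial_x(x'\circ u)|$ on $I_z$.
Functions on $Y$ are integrated with respect to $|q|$.
We use the following version of the length inequality in Teichm\"uller's uniqueness theorem.

\begin{lemma}\label{height}
For every $j$, we have $\iint_{E_j}v\geq i(H_j,V')$.
\end{lemma}

\begin{proof}
Let $I$ be a horizontal segment of length greater than $2\ell$, and let $I^*$ be the union of its two end segments of length $\ell$.
Divide $I$ at points spaced by $\ell$, use the subadditivity of $[\,\cdot\,]$, and average over the position of the points.
This gives
\begin{equation}\label{subadd}
[I]\leq\int_Iv\,dx+\int_{I^*}|\partial_x(x'\circ u)|\,dx .
\end{equation}
If $E_j$ is a cylinder, let $I$ go $N$ times around a closed trajectory.
Then $[I]\geq N\,i(\gamma_j,V')$.
We divide by $N$, let $N\to\infty$, and integrate over the trajectories.

Otherwise, take a short vertical arc $S$ in the minimal domain containing $E_j$, near a point where $u$ is smooth.
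The first return to $S$ divides the domain into finitely many rectangles, which are longer than $2\ell$ if $S$ is short enough.
Each rectangle determines a loop $c_l$ based at a point of $S$, and has a transverse $H_j$-measure $e_l$.
We have
\[
i(H_j,V')\leq\sum_le_l[c_l].
\]
Indeed, this is clear for rational weights satisfying the switch condition at $S$, since they define weighted multicurves, and it follows for the $e_l$ by continuity.
Also $[c_l]\leq[I]+O(1)$ for every horizontal segment $I$ across the $l$-th rectangle.
Integrate \eqref{subadd} with respect to the transverse measure of $H_j$.
We obtain the assertion up to two errors: a term $O(|S|)$, and the integral of $|\partial_x(x'\circ u)|$ over a set of area $O(\ell|S|)$.
Both tend to $0$ as $S$ shrinks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}\,{\rm(i)} and {\rm(ii)}]
Write $K_t=1+\eta$, and suppose that $s\eta\to\Lambda<\infty$ along a sequence of times.
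The first two steps take place along this sequence.
Let $\pm(F_{ab})$ be the Jacobian matrix of $f_t$ in the natural coordinates of $q_t$, $q'_t$.
We regard its entries as functions on $Y$ by the area-preserving mapping $g_t$.
Its determinant has integral $1$.
The mapping $u_t=(g'_t)^{-1}\circ f_t\circ g_t:Y\to Y'$ has the Jacobian matrix
\begin{equation}\label{Du}
\pm\begin{pmatrix}F_{11}&sF_{12}\\ F_{21}/s&F_{22}\end{pmatrix}.
\end{equation}

\emph{Step 1. If $\Lambda=0$ or $H$ is minimal, then $H=H'$.}
Since $K_t\to1$, Proposition \ref{walsh} gives $\hat H_j=\hat H'_j$.
Put $\rho_j=\sqrt{a'_j/a_j}$, and let $\rho$ be the function equal to $\rho_j$ on $E_j$.
Then
\[
H'_j=\rho_jH_j,\qquad i(H_j,V')=\rho_ja_j,\qquad\iint\rho^2=1 .
\]
It is enough to show that $\rho$ is constant.

Let $v_t$ be the function of Lemma \ref{height} for $u_t$.
We have $\iint\rho v_t\geq1$ by the lemma, and $\iint v_t^2\leq\iint F_{11}^2$.
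Quasiconformality gives $\iint(F_{11}^2+F_{12}^2)\leq1+\eta$.
Therefore
\begin{equation}\label{L2}
\iint(v_t-\rho)^2+\iint F_{12}^2\leq\eta .
\end{equation}
Take a small coordinate rectangle $\Omega$ about a regular point of $q$.
Choose $\ell$ so small that the segments $I_z$, $z\in\Omega$, stay in a coordinate rectangle without critical points.
Moving the end points of $I_z$ vertically and using \eqref{Du}, we see that $v_t$ is absolutely continuous on almost every vertical segment of $\Omega$, and
\[
\ell\,|\partial_yv_t(z)|\leq s|F_{12}(z+\ell/2)|+s|F_{12}(z-\ell/2)| .
\]
Hence $\|\partial_yv_t\|_{L^2(\Omega)}\leq2s\sqrt\eta/\ell$.

We now use the device of Modica and Mortola \cite{MM77}.
There are finitely many $\rho_j$, so the Lipschitz function
\[
\Psi(v)=\int_0^v\min\{1,\min_j|\xi-\rho_j|\}\,d\xi
\]
is strictly increasing.
By \eqref{L2}, $\Psi(v_t)\to\Psi(\rho)$ in $L^2$, and
\[
\iint_\Omega|\partial_y\Psi(v_t)|\leq\|v_t-\rho\|_{L^2}\|\partial_yv_t\|_{L^2(\Omega)}\leq2s\eta/\ell .
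\]
Thus $\partial_y\Psi(\rho)$ is a measure of total variation at most $2\Lambda/\ell$ on $\Omega$.
On $\Omega$, the function $\rho$ depends only on $y$.
If $\Lambda=0$, then $\rho$ is constant near every regular point, and hence on $Y$.
If $\Lambda$ is only finite, then $\rho$ has finitely many jumps in $\Omega$, so it is almost everywhere constant on some open set.
When $H$ is minimal, every $E_j$ meets this open set in positive area, and again $\rho$ is constant.

\emph{Step 2. If $H=H'$, then $q'$ is a shear of $q$. If also $\Lambda=0$, then $r=r'$.}
Lemma \ref{height}, applied to $q,q'$ and to $-q,-q'$, gives
\[
\iint|F_{11}|\geq i(H,V')=1,\qquad\iint|F_{22}|\geq i(V,H')=1 .
\]
On the other hand, $\iint\sum F_{ab}^2\leq K_t+1/K_t\leq2+\eta^2$.
Hence
\begin{equation}\label{L2b}
\iint\Bigl((|F_{11}|-1)^2+(|F_{22}|-1)^2+F_{12}^2+F_{21}^2\Bigr)\leq\eta^2 .
\end{equation}
By \eqref{Du}, the mappings $u_t$ have bounded Dirichlet energy.
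By symmetry, so do their inverses.

Both families are equicontinuous on the compactified surfaces.
Indeed, by the Courant-Lebesgue lemma, a sufficiently small disk is contained in a small disk whose boundary has a short image, uniformly in $t$.
This image bounds a small disk.
Since $3g-3+n>0$, its other side is not a disk with at most one puncture, so the first small disk is mapped to the second.
After passing to a subsequence, $u_t$ therefore converges uniformly to a marking-preserving homeomorphism $u$, and the convergence is weak in $W^{1,2}$ in local coordinates.

Outside a finite set, we can write $u=(x',y')$ in natural coordinates.
By \eqref{Du} and \eqref{L2b},
\[
\partial_xy'=0,\qquad|\partial_xx'|\leq1,\qquad|\partial_yy'|\leq1,\qquad\iint|\partial_yx'|^2\leq\Lambda^2 .
\]
The same holds for $u^{-1}$.
Thus $y'$ is an isometric function of $y$ alone, and $u$ is isometric on horizontal segments.
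Since $u$ preserves orientation, it has the form \eqref{shear}.
The derivative $\beta=\psi'$ is a well-defined function on $Y$ which is constant on almost every horizontal trajectory, and $\|\beta\|_{L^2}\leq\Lambda$.
By ergodicity, $\beta$ is constant on each $E_j$ in a minimal domain.
On a cylinder, an isotopy fixing the boundary replaces $\beta$ by its mean.
So $q'$ is a shear of $q$.
If $\Lambda=0$, then $u$ is conformal and $u^*q'=q$, that is, $r=r'$.

Steps 1 and 2 prove (i) and the second case of (ii).

\emph{Step 3. The limit for a shear.}
Let $\beta=\beta_j$ on $E_j$, and assume that $\|\beta\|_\infty>0$.
The shear induces a mapping $Y_t\to Y'_t$ with Beltrami coefficient
\[
\mu_t=\Bigl(\frac{i\beta}{2s}+O(s^{-2})\Bigr)\frac{|q_t|}{q_t}.
\]
Hence $\limsup s\,d(t)\leq\|\beta\|_\infty/2$.

For the lower estimate, put $\beta^*=\pm\beta/(2\|\beta\|_\infty)$, with the sign chosen so that $\min\beta^*=-1/2$.
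Put $\lambda=(1-\beta^*)/(1+\beta^*)$, and let $\lambda_j$ be its value on $E_j$.
Since $\lambda$ is constant on horizontal trajectories, the functions $x+i\int\lambda\,dy$ are natural coordinates of a quadratic differential $q^*$ on a marked surface $Y^*$.
Its horizontal components are $\lambda_jH_j$, with areas $\lambda_ja_j$, so $\mathcal E_{q^*}=\sum_j\lambda_j\,i(\hat H_j,\cdot)^2$.
The natural mapping $Y_t\to Y^*_t$ has Beltrami coefficient $\beta^*|q_t|/q_t$ and dilatation $3=\max_j\lambda_j$.
By \eqref{Ker} and Proposition \ref{walsh}(a), (c), the least dilatation in its homotopy class tends to $3$.
Then \eqref{stab} provides unit norm differentials $\varphi_t$ on $Y_t$ such that
\[
\iint\beta^*\frac{|q_t|}{q_t}\,\varphi_t\longrightarrow\frac12 .
\]
We apply the first inequality of \eqref{RS} to $\mu_t$ and $\varphi=\pm i\varphi_t$, with the appropriate sign.
It gives $1/K_t\leq1-(\|\beta\|_\infty+o(1))/s$, which completes the proof of (ii).
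\end{proof}

\begin{proof}[Proof of Theorem \ref{all}\,{\rm(iii)}]
For $a=1,2$, consider the differential
\[
\frac{z^2-a^2}{z^2+1}\,dz
\]
on the sphere.
It is real on the real axis and has real periods around $\pm i$.
Its horizontal critical graph therefore consists of the real axis and an oval through $\pm a$ which surrounds $\pm i$.
The inside of the oval is made of two half-infinite cylinders of the same circumference.
The primitive
\[
\xi_a(z)=z+(1+a^2)\arctan(1/z)
\]
maps the outside onto the complement of a horizontal slit centered at $0$.
The mapping $\chi=\xi_2\circ\xi_1^{-1}$ satisfies $\chi(\xi)=\xi+3/\xi+O(\xi^{-3})$ at infinity.

Fix a flat torus $\Sigma$ whose horizontal direction is badly approximable.
Let $\Sigma_t$ be obtained by multiplying vertical lengths by $s$.
For some $\delta>0$, the disk of radius $3\delta\sqrt s$ about $0$ is embedded in $\Sigma_t$ for all $t\geq0$.
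Cut $\Sigma$ along the slit belonging to $a$, insert the inside of the oval, and truncate and join its two half-cylinders to form one cylinder of modulus $1$.
This gives a flat surface $Y^a$ of genus $2$.
We puncture both $Y^1$ and $Y^2$ at a point $o\in\Sigma$ outside the longer slit.
Up to scale, the surfaces $Y^a_t$ on the corresponding rays are built in the same way from $\Sigma_t$ and a cylinder of modulus $s$.

The identity of the $z$-sphere maps the inserted part of $Y^1_t$ and its surroundings conformally to those of $Y^2_t$.
In the cylinder, we cut off and extend as in the proof of Theorem \ref{main}(iv), with a fixed choice of the twist.
For a large $\varrho\leq\delta\sqrt s$, we interpolate between $\chi$ and the identity of $\Sigma_t$ on $\{\varrho/2\leq|\xi|\leq\varrho\}$.
We obtain a mapping of the closed surfaces with dilatation $1+O(\varrho^{-2})$.
Within the disk of radius $\varrho$, it is isotopic to a mapping which is the identity outside an arbitrarily small neighborhood of the longer slit.
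The class of the latter mapping is independent of $t$ and $\varrho$, and we use it to identify the markings.
Consequently,
\begin{equation}\label{example}
d(t)\leq C\varrho(t)^{-2},\qquad\varrho(t)=\min\{\delta\sqrt s,\operatorname{dist}_{\Sigma_t}(0,o)\},
\end{equation}
whenever $\varrho(t)$ is large.
We show that each of the three required properties holds for a residual set of points $o$.

If $o$ is not on the horizontal line through $0$, then $\varrho(t)\to\infty$, so $d(t)\to0$.

The closed disk of radius $\delta\sqrt s$ about $0$ in $\Sigma_t$, viewed in $\Sigma$, contains no vertical segment longer than $2\delta/\sqrt s$.
Hence, for each $N$, the points which lie outside this disk for some $t\geq N$ form a dense open set.
By \eqref{example}, $\liminf s\,d(t)<\infty$ for a residual set of points $o$.

Finally, suppose that $o$ is the image of a large real number $\xi$.
Such points are dense in $\Sigma$, and we claim that $\liminf d(t)>0$ for them.
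Otherwise, compare $f_t$ with the above mapping for $\varrho=\delta\sqrt s$.
Along a sequence of times, we obtain self-mappings of the closed surfaces $Y^2_t$ which are homotopic to the identity, have dilatations tending to $1$, and send $\xi$ to $\chi(\xi)\neq\xi$.
Their lifts to the unit disk fix the boundary, so they move points by hyperbolic distances tending to $0$.
However, near the inserted part, the hyperbolic metrics converge to that of $\mathbb C\setminus\{\pm i\}$.
So the distance from $\xi$ to $\chi(\xi)$ has a positive lower bound, a contradiction.

For fixed $t$, the distance $d(t)$ is continuous in $o$.
By the claim, the closed sets
\[
\{o\mid d(t)\leq N\omega(t)\text{ for all }t\geq N\},\qquad N=1,2,\dots,
\]
have empty interior.
Thus $\limsup d(t)/\omega(t)=\infty$ on a residual set, and Baire's theorem gives the required point $o$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
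There is only one component $E_j$, so the shears of $q$ form exactly its horocycle orbit.
The assertion follows from Theorem \ref{all}(ii).
\end{proof}

\end{document}
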